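\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\R}{\mathcal{R}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\odot_m}

\title{Sharp stability for partial products on operator spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

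\begin{document}

\begin{abstract}
Dor-On and Russell proved that a completely contractive partial product on an operator space can be realized as composition of Hilbert space operators. We find the optimal stable form of their theorem. A partial product of completely bounded norm at most $1+\eps$ is realized, after multiplication by an almost central positive contraction, with all errors at most $C/\log(1/\eps)$ for an absolute constant $C$. This rate cannot be improved and the cutoff cannot be removed, even for finite-dimensional operator systems of functions. For everywhere defined products the cutoff is unnecessary, which gives a stable Blecher--Ruan--Sinclair theorem. We also show that the commuting tensor product of operator systems is not associative.
\end{abstract}

\maketitle

\section{Introduction}

Much of operator space theory rests on abstract characterizations. Choi and Effros \cite{CE} described operator systems by their matrix cones. Blecher, Ruan and Sinclair \cite{BRS} showed that an operator space with a unital completely contractive multiplication is an operator algebra, and Blecher and Neal \cite{BN} recognized the unit of an operator space from the matrix norms. Recently Dor-On and Russell \cite{DR} brought the last two results together by allowing the multiplication $m$ on an operator space $\V$ to be only partially defined. Their realization theorem \cite[Theorem 4.13 and Corollary 4.14]{DR} says that $\|m\|_{cb}=1$ exactly when some unital complete isometry $\pi:\V\to\bB(\H)$ turns $m$ into composition. It applies to Haagerup and commuting tensor products, and to operator systems arising from groups and from projections.

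The hypothesis $\|m\|_{cb}=1$ is destroyed by arbitrarily small changes of the norms or of the product, so one would like to know what remains when $\|m\|_{cb}\le 1+\eps$. The related results that we know concern everywhere defined products. Blecher \cite{B} proved that an associative completely bounded multiplication gives an operator algebra up to complete isomorphism. Ricard and Roydor \cite{RR} studied the approximate multiplicativity of almost completely isometric maps between operator algebras. Kitaev \cite{Kit} proved that finite-dimensional approximate C*-algebras are close to genuine ones, with bounds independent of the dimension.

Our main result, Theorem \ref{t:main}, applies to every partial product with $\|m\|_{cb}\le1+\eps$. It provides a unital map $\pi:\V\to\bB(\H)$ with $\|\pi\|_{cb}\le1+\delta$ and a positive contraction $h\in\bB(\H)$ such that, at all matrix levels,
\begin{gather*}
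\|h\pi(x)\|\ge(1-\delta)\|x\|,\qquad \|h\pi(x)-\pi(x)h\|\le\delta\|x\|,\\
\|h\,(\pi(A\om B)-\pi(A)\pi(B))\|\le\delta\|A\|\|B\|,\qquad\text{where}\quad \delta=\frac{C}{\log(1/\eps)} .
\end{gather*}
The constant $C$ is absolute. Conversely, these estimates force $\|m\|_{cb}\le1+O(\delta)$. Letting $\eps\to0$ recovers the theorem of Dor-On and Russell, which our proof does not use.

One would hope to take $h=I$, and to replace the logarithm by a power of $\eps$. Theorem \ref{t:sharp} shows that both are impossible. We construct operator systems of martingales with $\|m\|_{cb}\le1+\eps$ for which necessarily $\delta\ge c/\log(1/\eps)$, and for which $\delta\ge c$ as soon as $h$ is a projection. Thus the modulus of stability of the realization theorem has exact order $1/\log(1/\eps)$.

Both obstructions disappear when the product is everywhere defined. In Theorem \ref{t:total} we obtain $h=I$ and a power rate, without assuming associativity. If the product is also associative and $\|m\|_{cb}\le K$, we obtain a unital isomorphism onto an operator algebra with completely bounded distortion at most $K+\sqrt{K^2-1}$. We do not claim that these last two bounds are optimal.

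Finally, we answer two questions on tensor products that are left open in \cite{DR}. Theorem \ref{t:assoc} shows that the commuting tensor product of Kavruk, Paulsen, Todorov and Tomforde \cite{KPTT} is not associative; this problem is also recorded as open in \cite{AKRS}. Proposition \ref{p:proj} shows that the Haagerup tensor product is not projective for unital operator space quotients.

Section \ref{s:prelim} fixes terminology and defines approximate realizations. We construct them in Section \ref{s:main} and prove optimality in Section \ref{s:sharp}. Section \ref{s:total} treats everywhere defined products. Section \ref{s:tensor}, which can be read independently, treats tensor products.

\section{Preliminaries}\label{s:prelim}

We use the theorems of Arveson, Choi, Choi--Effros and Stinespring in the forms found in \cite{Pau}, and abbreviate unital completely positive to ucp. Linear maps act on matrices entrywise, and operators act on $\H^n$ diagonally. Rectangular matrices are made square by adding zeros whenever this is convenient. The letters $C$ and $c$ denote positive absolute constants which may change from line to line.

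Let $\V$ be an operator space and let $e\in\V$ have norm one. Following \cite[Section 4]{DR}, a \emph{domain} is a set $\D\subseteq\V\times\V$ whose sections $\{y:(x,y)\in\D\}$ and $\{y:(y,x)\in\D\}$ are subspaces containing $e$ for every $x\in\V$. (We take these sections as the subspaces $\R_x$ and $\mathcal L_x$ of \cite{DR}.) A \emph{partial product} is a map $m:\D\to\V$ which is linear on each section and satisfies $m(e,x)=m(x,e)=x$. Matrices $A\in M_{n,k}(\V)$ and $B\in M_{k,l}(\V)$ form a \emph{valid pair} if $(a_{ir},b_{rj})\in\D$ for all $i,r,j$. We then put
\[
A\om B=\Big(\sum_r m(a_{ir},b_{rj})\Big)_{i,j}.
\]
We let $\|m\|_{cb}$ be the least $K$ such that $\|A\om B\|\le K\|A\|\|B\|$ for all valid pairs. If $(A,B)$ is valid, then so is $(\alpha A,B\beta)$ for scalar matrices $\alpha,\beta$, and its product is $\alpha(A\om B)\beta$. We call $(\V,e)$ a \emph{unital operator space} if some complete isometry $\V\to\bB(\H)$ sends $e$ to $I$.

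\begin{definition}
A \emph{$\delta$-realization} of $m$ is a pair $(\pi,h)$, where $\pi:\V\to\bB(\H)$ is linear, $\pi(e)=I$, and $h\in\bB(\H)$ is a positive contraction, such that for all matrices $x$ over $\V$ and all valid pairs $(A,B)$,
\begin{enumerate}
\item[(R1)] $(1-\delta)\|x\|\le\|h\pi(x)\|$ and $\|\pi(x)\|\le(1+\delta)\|x\|$;
\item[(R2)] $\|h\pi(x)-\pi(x)h\|\le\delta\|x\|$;
\item[(R3)] $\|h\,(\pi(A\om B)-\pi(A)\pi(B))\|\le\delta\|A\|\|B\|$.
\end{enumerate}
We call $h$ the \emph{cutoff}.
\end{definition}

\begin{proposition}\label{p:converse}
If $m$ has a $\delta$-realization with $\delta<1$, then $\|m\|_{cb}\le((1+\delta)^2+\delta)/(1-\delta)$. If $m$ has a $\delta$-realization for every $\delta>0$, then there is a unital complete isometry $\pi:\V\to\bB(\H)$ with $\pi(m(a,b))=\pi(a)\pi(b)$ for all $(a,b)\in\D$.
\end{proposition}

\begin{proof}
The first claim is immediate from (R1) and (R3). For the second, an ultraproduct of $1/k$-realizations gives a $0$-realization $(\pi,h)$. Since $h$ commutes with $\pi(\V)$, the closed range of $h$ reduces $\pi$. The restriction of $\pi$ to this subspace is completely isometric by (R1) and multiplicative by (R3).
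\end{proof}

In Section \ref{s:total} we need the factorization theorem of Christensen--Sinclair and Paulsen--Smith (see \cite[Section 1.5]{BL}).

\begin{theorem}\label{t:csps}
Let $\Theta:\V^k\to\bB(\H,\H')$ be $k$-linear. Suppose that its amplifications, formed by matrix multiplication, satisfy $\|\Theta(A_1,\dots,A_k)\|\le\mu\prod_i\|A_i\|$. Then $\Theta(v_1,\dots,v_k)=\mu\,\alpha_1(v_1)\cdots\alpha_k(v_k)$ for complete contractions $\alpha_i$ from $\V$ into operators between suitable Hilbert spaces.
\end{theorem}

\section{Approximate realization of partial products}\label{s:main}

In this section we prove the main theorem. We first reduce to unital operator spaces. We then replace the hypothesis on $m$ by a ucp map which almost fixes $\V$ and whose variance dominates the failure of multiplicativity. The cutoff is built from a dilation of that map. Until Theorem \ref{t:main} we assume that $\|m\|_{cb}\le K=1+\eps$, where $\eps>0$ is smaller than a suitable absolute constant.

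\subsection{The unit}

The following is an approximate version of the theorem of Blecher and Neal \cite{BN}. Its first step comes from the proof of \cite[Theorem 4.8]{DR}.

\begin{lemma}\label{l:unit}
There is a linear map $j:\V\to\bB(\H)$ with $j(e)=I$ and $\big|\|j(x)\|-\|x\|\big|\le C\eps^{1/6}\|x\|$ for all matrices $x$ over $\V$.
\end{lemma}

\begin{proof}
Represent $\V$ completely isometrically on a Hilbert space $\H'$. Put $\gamma=\eps^{1/3}$, and let $Q$ be the spectral projection of $e^*e$ for $[1-\gamma,1]$. Let $x\in M_n(\V)$ have norm one, and write $e$ also for $I_n\otimes e$. In the identity
\[
2x=\begin{pmatrix}x&e\end{pmatrix}\om\begin{pmatrix}e\\x\end{pmatrix}
\]
both factors have norm at most $\sqrt2$, so both have norm at least $\sqrt2/K$. Hence there is a unit vector $\xi$ with $\|e\xi\|^2\ge1-4\eps$ and $\|x\xi\|^2\ge1-4\eps$. Then $\gamma\|(I-Q)\xi\|^2\le4\eps$, and so $\|xQ\|\ge1-C\gamma$. By homogeneity, $\|yQ\|\ge(1-C\gamma)\|y\|$ for every matrix $y$ over $\V$.

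Taking $y=\begin{pmatrix}x&e\end{pmatrix}$, we find a unit vector $\zeta$ with $\|Qx^*\zeta\|^2\ge1-C\gamma$ and $\|Qe^*\zeta\|^2\ge1-C\gamma$. The contraction $u=e|_{Q\H'}$ is bounded below by $\sqrt{1-\gamma}$. Let $P$ be the projection onto its range. As $Qe^*=Qe^*P$, we get $\|(I-P)\zeta\|^2\le C\gamma$, and therefore $\|PxQ\|\ge1-C\gamma^{1/2}$. Now set $j(v)=u^{-1}Pv|_{Q\H'}$.
\end{proof}

\subsection{A dominating completely positive map}

Assume now that $\V\subseteq\B=\bB(\H_0)$ and $e=I$. Given a ucp map $\Psi:\B\to\B$ and a matrix $Y$ over $\B$, put
\[
\Gamma_\Psi(Y)=\Psi(Y^*Y)-\Psi(Y)^*Y-Y^*\Psi(Y)+Y^*Y.
\]
This is positive by the Schwarz inequality. The next proof adapts Paulsen's off-diagonal technique \cite[Chapters 8 and 17]{Pau} to valid pairs.

\begin{lemma}\label{l:markov}
Put $\eta=13\sqrt\eps$. There is a ucp map $\Psi:\B\to\B$ such that $\|\Psi(x)-x\|\le\eta\|x\|$ for all matrices $x$ over $\V$, and such that for all valid pairs $(A,B)$,
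\begin{equation}\label{e:cov}
\begin{pmatrix}4\Gamma_\Psi(A^*)&A\om B-AB\\(A\om B-AB)^*&4\Gamma_\Psi(B)\end{pmatrix}\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the $*$-vector space of all $\left(\begin{smallmatrix}p&x\\y^*&q\end{smallmatrix}\right)$ with $p,q\in\B$ and $x,y\in\V$. After the canonical shuffle, let $\mathcal C_n\subseteq M_n(\mathcal E)$ consist of the matrices
\[
\begin{pmatrix}p&A\om B\\(A\om B)^*&q\end{pmatrix},\qquad (A,B)\text{ valid},\quad p\ge KAA^*,\quad q\ge KB^*B .
\]
These sets are closed under sums, since valid pairs can be concatenated along the middle index. They are also compatible with conjugation by scalar matrices. The pairs $(x,I)$ show that the identity is a matrix order unit. Let $\overline{\mathcal C}_n$ be the set of $w$ with $w+tI\in\mathcal C_n$ for all $t>0$. If $\pm w\in\overline{\mathcal C}_n$, then the diagonal blocks of $w$ vanish, and its off-diagonal block has norm at most $t$ for every $t>0$. So $w=0$, and $(\mathcal E,\overline{\mathcal C}_n)$ is an abstract operator system.

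Let $\mathcal E_0$ be the subsystem in which $p$ and $q$ are scalar. For an element of $\mathcal C_n$ whose diagonal blocks are invertible scalar matrices, we have
\[
\|p^{-1/2}(A\om B)q^{-1/2}\|\le K\|p^{-1/2}A\|\|Bq^{-1/2}\|\le1 .
\]
Hence the inclusion $\mathcal E_0\to M_2(\B)$ is ucp for the usual order on $M_2(\B)$. By Arveson's theorem it has a ucp extension $\Theta$ to $\mathcal E$. For $0\le p\le I$ we have $0\le\Theta(p\oplus0)\le I\oplus0$, and similarly in the other corner. Thus $\Theta(p\oplus q)=\Psi_1(p)\oplus\Psi_2(q)$ for ucp maps $\Psi_1,\Psi_2$ on $\B$, and
\begin{equation}\label{e:dom}
\begin{pmatrix}K\Psi_1(AA^*)&A\om B\\(A\om B)^*&K\Psi_2(B^*B)\end{pmatrix}\ge0
\end{equation}
for all valid pairs. Put $\Psi=(\Psi_1+\Psi_2)/2$.

For the pair $(y,I)$, inequality \eqref{e:dom} gives $yy^*\le K^2\Psi_1(yy^*)$. Take $y=I+zx$ with $\|x\|\le1$ and $|z|=\sqrt\eps$. Then
\[
2\operatorname{Re}\big(z(x-\Psi_1(x))\big)-\eps\le yy^*-\Psi_1(yy^*)\le(K^2-1)\|y\|^2\le12\eps .
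\]
So $x-\Psi_1(x)$ has numerical radius at most $\eta/2$, and norm at most $\eta$. The pair $(I,y)$ gives the same bound for $\Psi_2$, and it follows for $\Psi$.

Finally, apply \eqref{e:dom} to the valid pair $A'=\left(\begin{smallmatrix}A\\I\end{smallmatrix}\right)$, $B'=\begin{pmatrix}B&I\end{pmatrix}$, whose product is $\left(\begin{smallmatrix}A\om B&A\\B&I\end{smallmatrix}\right)$. Conjugating by $\left(\begin{smallmatrix}I\\-A^*\end{smallmatrix}\right)\oplus\left(\begin{smallmatrix}I\\-B\end{smallmatrix}\right)$ gives a positive matrix with diagonal blocks $K\Gamma_{\Psi_1}(A^*)$ and $K\Gamma_{\Psi_2}(B)$, and with upper right block $A\om B-AB$. Since $K\Gamma_{\Psi_i}\le2K\Gamma_\Psi\le4\Gamma_\Psi$, we obtain \eqref{e:cov}.
\end{proof}

\subsection{The cutoff}

We dilate $\Psi$ by the usual iteration of Stinespring's theorem.

\begin{construction}[Dilation]\label{c:dil}
Let $\sigma_0$ be the identity representation of $\B$ on $\H_0$. Inductively, choose a unital $*$-representation $\sigma_{k+1}$ on $\H_{k+1}$ and an isometry $W_k:\H_k\to\H_{k+1}$ with $W_k^*\sigma_{k+1}(\cdot)W_k=\sigma_k\circ\Psi$. Let $\sigma=\bigoplus_k\sigma_k$ act on $\H=\bigoplus_k\H_k$, and let $W$ be the isometry of $\H$ which equals $W_k$ on $\H_k$. Then $W^*\sigma(\cdot)W=\sigma\circ\Psi$. The map $\pi=\sigma|_\V$ is a unital complete isometry, and Lemma \ref{l:markov} gives
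\begin{equation}\label{e:toep}
\|W^{*k}\pi(x)W^k-\pi(x)\|\le k\eta\|x\|.
\end{equation}

Write $R(A,B)=\pi(A\om B)-\pi(A)\pi(B)$ and $\Gamma(Y)=\sigma(\Gamma_\Psi(Y))$. By \eqref{e:cov}, for all vectors $\alpha,\beta$,
\begin{equation}\label{e:cs}
|\langle R(A,B)\alpha,\beta\rangle|\le4\,\langle\Gamma(B)\alpha,\alpha\rangle^{1/2}\langle\Gamma(A^*)\beta,\beta\rangle^{1/2}.
\end{equation}
If $Y$ or $Y^*$ is a contractive matrix over $\V$, then $\|\Psi(Y)-Y\|\le\eta$, and hence
\begin{equation}\label{e:tele}
0\le\Gamma(Y)\le W^*ZW-Z+2\eta,\qquad Z=\sigma(Y^*Y).
\end{equation}

For a unit vector $\xi\in\H_0^n$ and $M\ge1$, let $\xi_M=M^{-1/2}\sum_{k=0}^{M-1}W^k\xi$. This is a unit vector. Since $\pi$ preserves each $\H_k$, for unit vectors $\xi,\zeta\in\H_0^n$ and $x\in M_n(\V)$ we have
\begin{equation}\label{e:norming}
|\langle\pi(x)\xi_M,\zeta_M\rangle-\langle x\xi,\zeta\rangle|\le M\eta\|x\| .
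\end{equation}
\end{construction}

By \eqref{e:toep}, the operators $\pi(x)$ are almost Toeplitz with respect to $W$. As in the classical theory, they almost commute with the Toeplitz operator of a function whose harmonic conjugate is small. We use a normalized Taylor polynomial of $-\log(1-z)$.

\begin{theorem}\label{t:main}
Let $\V$ be an operator space, $e\in\V$ a unit vector, and $m$ a partial product with $\|m\|_{cb}\le1+\eps$, where $0<\eps\le1/2$. Then $m$ has a $\delta$-realization $(\pi,h)$ with
\[
\delta=\frac{C}{\log(1/\eps)},
\]
where $C$ is an absolute constant. If $(\V,e)$ is a unital operator space, then $\pi$ can be chosen completely isometric.
\end{theorem}

\begin{proof}
Any unital complete contraction, together with $h=0$, is a $1$-realization, so we may assume that $\eps$ is small. Transporting $m$ by the map $j$ of Lemma \ref{l:unit} replaces $\eps$ by $C\eps^{1/6}$ and changes matrix norms by a factor $1+O(\eps^{1/6})$. It therefore suffices to treat unital operator spaces, and we use Construction \ref{c:dil}. Put
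\[
N=\lfloor\eta^{-1/3}\rfloor,\qquad \ell=\sum_{k=1}^N\frac1k,\qquad g(z)=\frac1\ell\sum_{k=1}^N\frac{z^k}{k}.
\]
Then $N^2\eta\le1/\ell$ and $c\log(1/\eps)\le\ell\le2\sqrt N$. Define the contractions
\[
G=g(W),\qquad T=\tfrac12(G+G^*),\qquad h=T^2 .
\]
The coefficients of $(1-z)g(z)$ have absolute sum $2/\ell$, so $\|WG-G\|\le2/\ell$.

We begin with (R2). The classical bound $|\sum_{k\le N}k^{-1}\sin k\theta|\le2$ shows that the polynomial $q(z)=z^N(g(z)-g(1/z))$ has modulus at most $4/\ell$ on the unit circle. So $\|q(W)\|\le4/\ell$ by von Neumann's inequality. As $G-G^*=W^{*N}q(W)$, we get $\|T-G\|\le2/\ell$. Let $X=\pi(x)$ with $\|x\|\le1$. By \eqref{e:toep}, for $1\le k\le N$,
\[
\|XW^k-W^{*N}XW^{N+k}\|\le N\eta,\qquad\|W^{*k}X-W^{*N}XW^{N-k}\|\le N\eta .
\]
Averaging with the weights $1/(k\ell)$ gives $\|XG-G^*X-W^{*N}Xq(W)\|\le2N\eta$. Hence $\|XG-G^*X\|\le6/\ell$, and so
\begin{equation}\label{e:comm}
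\|[T,X]\|\le10/\ell,\qquad\|[h,X]\|\le20/\ell .
\end{equation}

Next we prove (R3). Let $(A,B)$ be a valid pair of contractions and put $R=R(A,B)$, so that $\|R\|\le3$. For $Y=A^*$ and $Y=B$, inequality \eqref{e:tele} gives
\[
0\le G^*\Gamma(Y)G\le(WG)^*Z(WG)-G^*ZG+2\eta\le6/\ell .
\]
By \eqref{e:cs} we obtain $\|G^*RG\|\le24/\ell$, and then $\|TRT\|\le36/\ell$. Also $\|[T,R]\|\le40/\ell$ by \eqref{e:comm}. Since $hR=TRT+T[T,R]$, we conclude that $\|hR\|\le76/\ell$.

It remains to prove the lower bound in (R1). Take $M=N^2$ and unit vectors $\xi,\zeta\in\H_0^n$. For $k\le N$ we have $\|W^k\zeta_M-\zeta_M\|^2=2k/M\le2/N$. Hence $\|G\zeta_M-\zeta_M\|\le3/\ell$, and so $\|h\zeta_M-\zeta_M\|\le10/\ell$. With \eqref{e:norming} this yields
\[
\|h\pi(x)\|\ge|\langle\pi(x)\xi_M,h\zeta_M\rangle|\ge|\langle x\xi,\zeta\rangle|-\frac{11}{\ell}\|x\| .
\]
Taking the supremum over $\xi$ and $\zeta$ shows that $(\pi,h)$ is a $(76/\ell)$-realization.
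\end{proof}

When $\|m\|_{cb}=1$ the theorem applies for every $\eps$, and Proposition \ref{p:converse} then gives the realization theorem \cite[Corollary 4.14]{DR}.

\section{Optimality of the realization theorem}\label{s:sharp}

We now show that both the cutoff and the logarithm are necessary. In the example below, the relations force a long chain of approximate idempotents to be increasing. These idempotents are represented by words in $\V$ rather than by elements of $\V$, so the matrix norms of $\V$ barely detect the resulting contradiction.

\begin{construction}[Martingale systems]\label{c:mart}
Let $L\ge1$ and $N=2^L$. Let $\Omega$ be the product of $N$ copies of the cube roots of unity, with uniform measure and coordinate functions $z_1,\dots,z_N$. Put $z_0=1$. For integers $t\ge0$, let $E_t$ be the conditional expectation onto the functions of those $z_i$ with $i\le t$. On the commutative C*-algebra of bounded sequences $F=(F_t)_{t\ge0}$ in $C(\Omega)$, define a ucp map by
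\[
(\Phi F)_t=E_tF_{t+1}.
\]
For $f\in C(\Omega)$ put $\widehat f=(E_tf)_{t\ge0}$. Let $\lambda=100^{-1/N}$ and $s=(\lambda^t)_{t\ge0}$. Then
\[
\V_N=\{\widehat f+s\,\widehat g: f,g\in C(\Omega)\}
\]
is a finite-dimensional operator system, and $\Phi(\widehat f+s\widehat g)=\widehat f+\lambda s\widehat g$. The projection $\widehat f+s\widehat g\mapsto\widehat f$ is the limit of the powers of $\Phi$, so it is completely contractive. Hence $\Phi|_{\V_N}$ is invertible, and its inverse has completely bounded norm at most $1+2(\lambda^{-1}-1)\le1+200/N$. Define
\[
\D=\{(a,b)\in\V_N\times\V_N:\Phi(ab)\in\V_N\},\qquad m(a,b)=(\Phi|_{\V_N})^{-1}\Phi(ab).
\]
This is a partial product with $\|m\|_{cb}\le1+200/N$. If $ab\in\V_N$, then $(a,b)\in\D$ and $m(a,b)=ab$.

Let $x_i=\widehat{z_i}$ for $0\le i\le N$, and let $u_i=\widehat{z_i\bar z_{i+1}}$ for $0\le i<N$. Thus $x_0=e$, $(x_i)_t=z_i1_{t\ge i}$ and $(u_i)_t=z_i\bar z_{i+1}1_{t\ge i+1}$. The products $x_i^2=x_i^*$, $(x_i^*)^2=x_i$, $x_ix_j=\widehat{z_iz_j}$ and $x_Ns$ lie in $\V_N$. Also $(u_ix_{i+1})_t=z_i1_{t\ge i+1}$, so $\Phi(u_ix_{i+1})=x_i$. We therefore have
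\begin{equation}\label{e:rel}
\begin{gathered}
m(x_i,x_i)=x_i^*,\qquad m(x_i^*,x_i^*)=x_i,\qquad m(x_i,x_j)=m(x_j,x_i),\\
m(u_i,x_{i+1})=x_i,\qquad\|m(x_N,s)\|=1/100 .
\end{gathered}
\end{equation}
The elements $x_i$, $u_i$ and $s$ all have norm one.
\end{construction}

\begin{theorem}\label{t:sharp}
There is an absolute constant $c>0$ such that every $\delta$-realization $(\pi,h)$ of the partial product on $\V_N$ satisfies $\delta\ge c/L$. If $h$ is a projection, and in particular if $h=I$, then $\delta\ge c$.
\end{theorem}

\begin{proof}
Put $\theta=\delta$ if $h$ is a projection, and $\theta=L\delta$ otherwise. We must bound $\theta$ from below, so we assume that it is small.

Write $Y\approx Z$ if $\|h(Y-Z)\|\le C\delta$. By (R1) and (R2), for operators of norm at most $C$ this relation survives multiplication on either side by $\pi(v)$ with $\|v\|\le1$. Each instance of $\approx$ below uses a number of such steps which is independent of $N$. Let $X_i=\pi(x_i)$. By \eqref{e:rel} and (R3),
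\[
X_i^4\approx X_i,\qquad X_iX_j\approx X_jX_i,\qquad X_i\approx\pi(u_i)X_{i+1}.
\]
Put $b_i=X_i^3$ and $r_{ij}=b_i(I-b_j)$. Then $b_i^2\approx b_i$ and $b_ib_j\approx b_jb_i$, so that
\begin{equation}\label{e:r}
r_{ij}^2\approx r_{ij},\qquad r_{ij}\approx r_{il}(I-b_j)+r_{lj}b_i
\end{equation}
for all $i,j,l$. Moreover $r_{i,i+1}\approx X_i^2\pi(u_i)(X_{i+1}-X_{i+1}^4)\approx0$.

For $0\le k\le L$, let $t_k=\frac14+\frac k{4L}$ and let $P_k$ be the spectral projection of $h$ for $[t_k,1]$. Then $\|P_kY\|\le4\|hY\|$ for every $Y$. We claim that for $r=r_{ij}$ and $k<L$,
\begin{equation}\label{e:off}
\|P_{k+1}r(I-P_k)\|\le C\theta .
\end{equation}
Indeed, $\|[h,r]\|\le C\delta$ by (R2). If $h$ is a projection, then every $P_k$ equals $h$ and the claim follows. In general, $Y=P_{k+1}r(I-P_k)$ satisfies $\|hY\|\ge t_{k+1}\|Y\|$ and $\|Yh\|\le t_k\|Y\|$. Hence $\|Y\|/(4L)\le\|hY-Yh\|\le\|[h,r]\|$, which proves the claim.

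Let $\kappa_k$ be the maximum of $\|P_kr_{ij}\|$ over $0\le i<j\le N$ with $j-i=2^k$. We have $\kappa_0\le C\delta$. Suppose that $r=r_{ij}$ with $j-i=2^{k+1}$. Taking $l=(i+j)/2$ in \eqref{e:r} gives $\|P_kr\|\le C(\kappa_k+\delta)$. By \eqref{e:r} and \eqref{e:off},
\[
\|P_{k+1}r\|\le\|P_{k+1}rP_kr\|+\|P_{k+1}r(I-P_k)r\|+C\delta\le\|P_kr\|^2+C\theta .
\]
So there is an absolute constant $C_1$ with $\kappa_0\le C_1\theta$ and $\kappa_{k+1}\le C_1(\kappa_k^2+\theta)$. If $4C_1^2\theta\le1$, induction gives $\kappa_k\le2C_1\theta$ for all $k\le L$. Since $b_0=I$, the case $k=L$ says that $\|P_L(I-b_N)\|\le2C_1\theta$.

On the other hand, $b_N\pi(s)\approx X_N^2\pi(m(x_N,s))$, and the right side has norm at most $8/100$. Therefore $\|P_L\pi(s)\|\le C\theta+8/100$. As $\|h(I-P_L)\|\le1/2$, condition (R1) yields
\[
1-\delta\le\|h\pi(s)\|\le C\theta+\frac8{100}+\frac{1+\delta}2 .
\]
Since $\delta\le\theta$, this forces $\theta\ge c$.
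\end{proof}

\begin{corollary}
For $0<\eps\le1/2$, let $\delta(\eps)$ be the infimum of those $\delta$ for which every partial product with $\|m\|_{cb}\le1+\eps$ has a $\delta$-realization. Then
\[
\frac{c}{\log(1/\eps)}\le\delta(\eps)\le\frac{C}{\log(1/\eps)} .
\]
\end{corollary}

\begin{proof}
Combine Theorem \ref{t:main} with Theorem \ref{t:sharp} for the least $L$ such that $200\cdot2^{-L}\le\eps$.
\end{proof}

\begin{remark}
The proof of Theorem \ref{t:sharp} uses (R1)--(R3) only at the first matrix level. Taking $h=I$ and $\pi$ to be the embedding in $C^*_e(\V_N)$, we find contractions $a,b$ with $(a,b)\in\D$ and $\|m(a,b)-ab\|\ge c$ in the C*-envelope, although $\|m\|_{cb}\to1$ as $N\to\infty$. The obstruction is not algebraic. Indeed, $a\mapsto(a_{N+1},a_{N+2})$ is an injective unital map into $C(\Omega)\oplus C(\Omega)$ which carries $m$ to multiplication, so $m$ is non-degenerate in the sense of \cite[Section 6]{DR}.
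\end{remark}

\section{Everywhere defined products}\label{s:total}

When $\D=\V\times\V$ the space $\V$ acts on itself, and this allows us to dispense with the cutoff. We first show that an almost contractive product is almost associative.

\begin{lemma}\label{l:assoc}
Suppose that $\D=\V\times\V$ and $\|m\|_{cb}\le1+\eps$, with $\eps>0$ sufficiently small. For contractions $A_1,A_2,A_3\in M_n(\V)$, the element
\[
x=(A_1\om A_2)\om A_3-A_1\om(A_2\om A_3)
\]
has norm at most $C\eps^{1/24}$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:unit} it suffices to prove $\|x\|\le C\eps^{1/4}$ for unital operator spaces. Use Construction \ref{c:dil} with $M=\lfloor1/(2\eta)\rfloor$. For $Y$ as in \eqref{e:tele}, the sum defining $\langle(W^*ZW-Z)\xi_M,\xi_M\rangle$ telescopes, so $\langle\Gamma(Y)\xi_M,\xi_M\rangle\le1/M+2\eta$. Also $\|\Gamma(Y)\|\le4$. By \eqref{e:cs}, both $R(A,B)\xi_M$ and $R(A,B)^*\zeta_M$ have norm at most $C\sqrt\eta\,\|A\|\|B\|$. Since
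\[
\pi(x)=R(A_1\om A_2,A_3)+R(A_1,A_2)\pi(A_3)-R(A_1,A_2\om A_3)-\pi(A_1)R(A_2,A_3),
\]
we get $|\langle\pi(x)\xi_M,\zeta_M\rangle|\le C\sqrt\eta$. Now \eqref{e:norming} gives $\|x\|\le C\sqrt\eta+\|x\|/2$.
\end{proof}

The next proof iterates Theorem \ref{t:csps}, as in \cite{BRS}. The resulting seminorms need no longer increase, so we take a geometric average of them instead of a limit.

\begin{theorem}\label{t:total}
Suppose that $\D=\V\times\V$ and $\|m\|_{cb}\le K=1+\eps$, where $\eps>0$.
\begin{enumerate}
\item If $m$ is associative, there is an injective unital homomorphism $\pi:\V\to\bB(\H)$ with $\|\pi\|_{cb}\|\pi^{-1}\|_{cb}\le K+\sqrt{K^2-1}$.
\item In general, if $\eps$ is smaller than an absolute constant, then $m$ has a $C\eps^{1/48}$-realization with $h=I$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Delta(a,b,v)=m(m(a,b),v)-m(a,m(b,v))$. In case (1) put $\mu=0$, and in case (2) let $\mu=C\eps^{1/24}$ be the bound of Lemma \ref{l:assoc}. Set
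\[
K'=K/\sqrt{1-\mu},\qquad\rho=K'+\sqrt{K'^2-1},\qquad r=K'/\rho\in(\tfrac12,1).
\]
Start with a complete isometry $\varphi_0:\V\to\bB(\H_0)$. Given a complete contraction $\varphi_k:\V\to\bB(\H_0,\H_k)$, Theorem \ref{t:csps} provides complete contractions with
\[
\varphi_k(m(a,v))=K\alpha(a)\beta(v),\qquad\varphi_k(\Delta(a,b,v))=\mu\,\gamma_1(a)\gamma_2(b)\beta'(v).
\]
Let $\varphi_{k+1}$ be the column with entries $\sqrt{1-\mu}\,\beta$ and $\sqrt\mu\,\beta'$, which is again a complete contraction.

On the algebraic tensor product $F=\V\otimes\H_0$, define $J_k(v\otimes\xi)=\varphi_k(v)\xi$ and $\Lambda(a)(v\otimes\xi)=m(a,v)\otimes\xi$. For $A,B\in M_n(\V)$ and $w\in F^n$, the factorizations give
\begin{align}
\|J_k\Lambda(A)w\|&\le K'\|A\|\|J_{k+1}w\|,\label{e:t1}\\
\|J_k(\Lambda(A\om B)-\Lambda(A)\Lambda(B))w\|&\le\sqrt\mu\,\|A\|\|B\|\|J_{k+1}w\|.\label{e:t2}
\end{align}
For fixed $w$, the sequence $\|J_kw\|$ is bounded. Let $\H$ be the Hausdorff completion of $F$ for the Hilbertian seminorm
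\[
p(w)^2=(1-r)\sum_{k\ge0}r^k\|J_kw\|^2 .
\]
By \eqref{e:t1}, $\Lambda$ induces a unital map $\pi:\V\to\bB(\H)$ with $\|\pi\|_{cb}\le K'/\sqrt r=\sqrt{K'\rho}$. By \eqref{e:t2},
\[
\|\pi(A\om B)-\pi(A)\pi(B)\|\le\sqrt{2\mu}\,\|A\|\|B\|.
\]

For the lower bound, let $x\in M_n(\V)$, $\xi\in\H_0^n$ and $w=(e\otimes\xi_i)_i$. Then $p(w)\le\|\xi\|$ and $J_0\Lambda(x)w=\varphi_0(x)\xi$. Inequality \eqref{e:t1} for $A=I_n\otimes e$ gives $\|J_k\Lambda(x)w\|\ge K'^{-k}\|\varphi_0(x)\xi\|$. Hence
\[
\|\pi(x)\|^2\ge\frac{1-r}{1-r/K'^2}\,\|x\|^2=\frac{K'}{\rho}\,\|x\|^2 .
\]
Thus $\|\pi\|_{cb}\|\pi^{-1}\|_{cb}\le\rho$, which proves (1). In case (2) we have $K'=1+O(\mu)$ and $\rho=1+O(\sqrt\mu)$, so $(\pi,I)$ is a $C\sqrt\mu$-realization.
\end{proof}

\section{Two questions on tensor products}\label{s:tensor}

\subsection{Commuting tensor product}

The matrix norms of $\S\otimes_c\T$ are obtained by taking the supremum over all maps $a\otimes b\mapsto\varphi(a)\psi(b)$, where $\varphi$ and $\psi$ are ucp maps with commuting ranges \cite{KPTT}. The question of whether $\otimes_c$ is associative is discussed in \cite[Section 6.2]{DR}. Our counterexample is modelled on an example of Le Merdy, presented by Oikhberg and Pisier \cite{OP}, in which row and column spaces show that the operator space tensor product $\otimes_\mu$ is not associative.

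Let $e_{ij}$, $0\le i,j\le n$, be the matrix units of $M_{n+1}$, and put $p=e_{00}$ and $q=I-p$. Let $\lambda_i$ and $\rho_i$ be the images of the generators of the free group $\mathbb F_n$ in its left and right regular representations. Define
\[
\S=\operatorname{span}\{p,q,e_{i0},e_{0i}:1\le i\le n\},\qquad\R=\operatorname{span}\{I,\rho_i,\rho_i^*:1\le i\le n\}.
\]

\begin{theorem}\label{t:assoc}
The tensor $w=\sum_{i=1}^ne_{i0}\otimes e_{0i}\otimes\rho_i$ has norm $1$ in $\S\otimes_c(\S\otimes_c\R)$, and norm at least $\sqrt n/2$ in $(\S\otimes_c\S)\otimes_c\R$. In particular, $\otimes_c$ is not associative.
\end{theorem}

\begin{proof}
We first show, by a standard positive completion, that $\S\otimes_c\T=\S\otimes_{min}\T$ for every operator system $\T$. Let $\varphi:\S\to\bB(\H)$ be ucp and put $\mathcal M=\varphi(\S)''$. If $v$ is the column with entries $q,e_{01},\dots,e_{0n}$, then $vv^*\in M_{n+1}(\S)$. Applying $\varphi$ gives
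\[
\begin{pmatrix}\varphi(q)&y\\y^*&I_n\otimes\varphi(p)\end{pmatrix}\ge0,\qquad y=\begin{pmatrix}\varphi(e_{10})&\cdots&\varphi(e_{n0})\end{pmatrix}.
\]
Hence $\varphi(e_{i0})=\varphi(q)^{1/2}c_i\varphi(p)^{1/2}$ for some $c_i\in\mathcal M$ with $\sum_ic_ic_i^*\le I$. Put $d_0=\varphi(p)^{1/2}$ and $d_i=\varphi(q)^{1/2}c_i$. Add the positive element $\varphi(q)-\sum_{i\ge1}d_id_i^*$ to the $(1,1)$ entry of $(d_id_j^*)_{i,j=0}^n$. The result is the Choi matrix of a ucp map $M_{n+1}\to\mathcal M$ extending $\varphi$. This extension commutes with every map which commutes with $\varphi$. The claim follows, since $M_{n+1}\otimes_c\T=M_{n+1}\otimes_{min}\T$ and $\otimes_{min}$ is injective \cite{KPTT}.

Thus $\S\otimes_c(\S\otimes_c\R)=\S\otimes_{min}\S\otimes_{min}\R$. The summands of $w$ are partial isometries with orthogonal initial spaces and orthogonal final spaces, so $w$ has norm one there.

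For the other norm we use the inequality of Haagerup and Pisier \cite{HP},
\[
\Big\|\sum_ia_i\otimes\lambda_i\Big\|\le2\max\Big\{\Big\|\sum_ia_i^*a_i\Big\|^{1/2},\Big\|\sum_ia_ia_i^*\Big\|^{1/2}\Big\}.
\]
It shows that $\tau(x)=(2\sqrt n)^{-1}\sum_ix_{ii}\lambda_i$ is a complete contraction from $M_n$ to $C^*_r(\mathbb F_n)$. Let $f_0,\dots,f_n$ be the standard basis of $\bC^{n+1}$. Compress $\S\otimes_c\S=\S\otimes_{min}\S$ to
\[
\operatorname{span}\{f_i\otimes f_0:i\ge1\}\oplus\operatorname{span}\{f_0\otimes f_j:j\ge1\}.
\]
Among tensors of the spanning elements, only $q\otimes p$, $p\otimes q$, the $e_{i0}\otimes e_{0j}$ and their adjoints have nonzero compression. The image therefore consists of matrices $\left(\begin{smallmatrix}\alpha I&x\\x'^*&\beta I\end{smallmatrix}\right)$ with $x,x'\in M_n$, and $e_{i0}\otimes e_{0j}$ is sent to the matrix unit $e_{ij}$ in the upper right corner. Applying $\tau$ to $x$ and $x'$ is a ucp map by Paulsen's lemma \cite[Lemma 8.1]{Pau}. We obtain a ucp map $\varphi:\S\otimes_c\S\to M_2(C^*_r(\mathbb F_n))$, whose range commutes with that of the map $r\mapsto I_2\otimes r$ on $\R$. Their product sends $w$ to a matrix with upper right entry $(2\sqrt n)^{-1}\sum_i\lambda_i\rho_i$. Each $\lambda_i\rho_i$ fixes the point mass at the identity, so this entry has norm at least $\sqrt n/2$.
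\end{proof}

\begin{remark}
The failure of associativity can also be deduced from the recent classification of C*-nuclear graph operator systems in \cite{DR2}. Associativity would make the minimal tensor product of two C*-nuclear systems C*-nuclear. The stars $K_{1,2}$ and $K_{1,3}$ are chordal, so their systems are C*-nuclear. However, their strong product contains $K_{2,3}$ as an induced subgraph, so its system is not C*-nuclear by \cite[Theorems C and D]{DR2}.
\end{remark}

\subsection{Haagerup tensor product}

In \cite[Theorem 5.14]{DR} the Haagerup tensor product is shown to be projective for product quotients, and \cite[Remark 5.15]{DR} asks whether unital operator space quotients can be used instead. The matrix norms of such a quotient $(\V/\J)_{usp}$ are suprema over the unital complete contractions vanishing on $\J$. The answer is negative.

\begin{proposition}\label{p:proj}
Let $\J=\bC(e_{11}-e_{22})\subseteq M_2$ and $\T=\bC\oplus\bC$. The canonical map
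\[
\big((M_2\otimes_h\T)/(\J\otimes\T)\big)_{usp}\to(M_2/\J)_{usp}\otimes_h\T
\]
is not isometric.
\end{proposition}

\begin{proof}
The space $\J$ is the kernel of the ucp map $x\mapsto\frac12(x+e_{12}xe_{21}+e_{21}xe_{12})$. Every ucp map vanishing on $\J$ sends $e_{11}$ and $e_{22}$ to $I/2$, and so sends $e_{21}$ to an operator of norm at most $1/2$. Thus, for $u=(1,-1)$, the class of $e_{21}\otimes u$ has norm at most $1/2$ on the right.

In $\bC^2\otimes\bC^2$, put $\xi=(f_1\otimes f_1+f_2\otimes f_2)/\sqrt2$. Let $\psi$ be a unital $*$-representation of $\T$ such that $\psi(u)$ exchanges the orthonormal vectors $\xi$ and $f_1\otimes f_2$. The functional $x\otimes t\mapsto\langle(x\otimes I)\psi(t)\xi,\xi\rangle$ is unital and contractive on $M_2\otimes_h\T$. Its values at $x\otimes1$ and $x\otimes u$ are $(x_{11}+x_{22})/2$ and $x_{21}/\sqrt2$. So it vanishes on $\J\otimes\T$, and the class of $e_{21}\otimes u$ has norm at least $1/\sqrt2$ on the left.
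\end{proof}

\end{document}
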